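\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact high-frequency line shapes of quantum spin chains\\ in dimer and valence-bond-solid ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-frequency decay of the $T=0$ dynamic structure factor is determined rigorously for the $s=1/2$ Majumdar-Ghosh chain and the $s=1$ Affleck-Kennedy-Lieb-Tasaki chain. At every wave number where the spin structure factor neither vanishes nor reduces to a single line, the weight above frequency $\omega$ is $\exp\{-[2/w+o(1)]\,\omega\ln\omega\}$. Here $w$ is the excitation energy of the ferromagnetic state per dimer or per site, respectively. The dimer structure factor of the $s=1/2$ chain obeys the same law at all wave numbers. The law fixes the growth of the frequency moments and excludes the linear growth of the continued-fraction coefficients that a Gaussian terminator assumes.
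\end{abstract}
\maketitle

The ground state of a quantum spin chain may be very simple while its response to a local probe is not. Even where all static correlations are known in closed form, the probe can create any number of interacting excitations. The weight of these many-particle states decides how a line shape falls off at high frequencies. This fall-off is out of reach of finite-chain calculations. Yet it is an input to the recursion method~\cite{VM}, where a finite set of continued-fraction coefficients must be completed by a terminator with a prescribed decay law.

Yu and M\"uller~\cite{YM} applied that method to two chains with exactly known ground states, using nine and six coefficients and a Gaussian terminator. Later calculations have resolved the low-energy spectra in much greater detail~\cite{later}. At high frequencies, locality gives upper bounds of the form $\exp(-c\,\omega\ln\omega)$ in one dimension~\cite{Araki,upper,Parker}, and these are conjectured to be attained generically~\cite{Parker,Cao26}. The lower bounds known to us concern infinite temperature~\cite{Cao,Sirker}. The closest is that of Cao~\cite{Cao} for the Ising chain in a tilted field, whose constant differs from the one in the upper bound. Here we prove the decay law, with its exact constant, for both models of Ref.~\cite{YM} at $T=0$ and at fixed wave number.

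The first model is the $s=1/2$ chain~\cite{MG}
\begin{equation}
H=J_1\sum_{x=1}^N\{{\bf S}_x\cdot{\bf S}_{x+1}+\tfrac12{\bf S}_x\cdot{\bf S}_{x+2}\},\qquad J_1>0 .
\end{equation}
We take the ground state with singlets on the pairs $(2l-1,2l)$ and call these pairs cells. With the ground-state energy subtracted, $H=\sum_lh_l$, where
\begin{equation}
h_l=\tfrac w2\big(P^{3/2}_{2l-1,2l,2l+1}+P^{3/2}_{2l,2l+1,2l+2}\big),\qquad w=\tfrac32J_1,
\label{hMG}
\end{equation}
and $P^S$ projects on total spin $S$.

For a local Hermitian operator $A_x$ let $A_q=N^{-1/2}\sum_xe^{iqx}(A_x-\langle A_x\rangle)$. The dynamic structure factor, its high-frequency weight and its moments are
\begin{equation}
\begin{split}
&S_{AA}(q,\omega)=\int dt\,e^{i\omega t}\langle A_q(t)A_{-q}\rangle,\\
&W(\omega)=\int_{\omega'>\omega}\frac{d\omega'}{2\pi}S_{AA}(q,\omega'),\qquad
\mu_p=\int\frac{d\omega}{2\pi}\,\omega^pS_{AA}(q,\omega).
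\end{split}
\end{equation}
The limit $N\to\infty$ is taken first, and $q$ is understood modulo $2\pi$. The translationally invariant dimer states of Ref.~\cite{YM} give the same limit at $\omega>0$. Our main result is
\begin{equation}
\lim_{\omega\to\infty}\frac{\ln W(\omega)}{\omega\ln\omega}=-\frac2w .
\label{main}
\end{equation}
In the first model, where $2/w=4/(3J_1)$, it holds for $A_x=S^z_x$ at every $q\ne0,\pm\pi/2$. It also holds for the dimer operator $D_x=S^+_xS^-_{x+1}+S^-_xS^+_{x+1}$ at every $q$. The exceptions are necessary: $S_{zz}$ vanishes at $q=0$, and at $q=\pm\pi/2$ it is a single line~\cite{CM}.

The second model is the $s=1$ chain with the valence-bond-solid (VBS) ground state~\cite{AKLT},
\begin{equation}
H=J\sum_{l=1}^N\{\cos\gamma\,{\bf S}_l\cdot{\bf S}_{l+1}+\sin\gamma\,({\bf S}_l\cdot{\bf S}_{l+1})^2\},
\qquad\gamma=\arctan\tfrac13,\quad J>0 .
\end{equation}
Here a cell is one site, $h_l=wP^2_{l,l+1}$, and $w=6J/\sqrt{10}$. Equation (\ref{main}) holds for $A_l=S^z_l$ at every $q\neq0$, with $2/w=\sqrt{10}/(3J)$.

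In both models the law extends to every local operator whose average over spin rotations is zero. For such an operator and any $q$, either $S_{AA}$ consists of at most one line or (\ref{main}) holds.

The recursion method represents the Laplace transform of the symmetrized and normalized correlation function as $1/(z+\Delta_1/(z+\Delta_2/(z+\cdots)))$. Whenever (\ref{main}) holds, we find
\begin{equation}
\mu_p^{1/p}\sim\frac{w\,p}{2e\ln p},\qquad
\liminf_{k\to\infty}\frac{\sqrt{\Delta_k}\,\ln k}{k}\le\frac{\pi w}4\le
\limsup_{k\to\infty}\frac{\sqrt{\Delta_k}\,\ln k}{k}.
\label{cor}
\end{equation}
Thus $\Delta_k=O(k^\alpha)$ is false for every $\alpha<2$. A Gaussian terminator has $\alpha=1$.

The proof treats both models together and has seven steps. We use units with $w=1$, so that $0\le h_l\le1$. The letters $c,C$ denote positive constants independent of all lengths, and $\asymp$ means equality up to factors between $c$ and $C$.

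\medskip
The first step is to write $H$ at fixed $q$ as a block-tridiagonal matrix. Let $\Omega$ be the ground state of the infinite chain and $\mathsf T$ the translation by one cell. Put $\kappa=2q$ in the first model and $\kappa=q$ in the second. On local excitations of $\Omega$ that are orthogonal to $\Omega$, introduce the scalar product $(\psi,\psi')=\sum_le^{-i\kappa l}\langle\psi|\mathsf T^l\psi'\rangle$ and discard null vectors. Since correlations decay exponentially, the moments converge as $N\to\infty$. Up to a common factor, their limits are $(\psi,H^p\psi)$, where
\[
\psi=\sum_{x\in{\rm cell}}e^{-iqx}(A_x-\langle A_x\rangle)\Omega .
\]
By the bound (\ref{up}) below, these moments determine a unique measure. Hence $W$ is the tail of the spectral measure of $\psi$.

A half-infinite piece of the ground state carries an edge space $\mathcal E$, with spin $0$ in the first model and spin $1/2$ in the second. We have ${\rm cell}\otimes\mathcal E=\mathcal E\oplus\mathcal B$. The summand $\mathcal E$ continues the ground state by one cell, and $\mathcal B$ has spin $j=1$ or $j=3/2$, respectively. The excitations confined to the cells $l,\dots,l'$ form the space $K[l,l']=\mathcal E\otimes{\rm cell}^{\otimes(l'-l+1)}\otimes\mathcal E$. For $l<l'$, the orthogonal complement of $K[l+1,l']+K[l,l'-1]$ in this space is
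\[
Q[l,l']=\mathcal B\otimes{\rm cell}^{\otimes(l'-l-1)}\otimes\mathcal B .
\]
It is orthogonal to every space $K$ whose interval does not contain $[l,l']$.

The space at fixed $q$ is therefore an orthogonal sum $\bigoplus_{k\ge-1}Q_k$. For $k\ge0$, the level $Q_k$ is a copy of $Q[0,k+1]$ and has $k$ interior cells. The level $Q_{-1}$ comes from single cells. In the first model it is one triplet. In the second it is one triplet and one quintet, because the two triplets in $K[l,l]$ are translates of each other. Since $H$ lengthens an interval by at most one cell and is symmetric, it is block tridiagonal.

The block from $Q_k$ to $Q_{k+1}$, $k\ge0$, comes from the two bonds just outside the interval. Each acts as a rotationally invariant map $\mathcal B\to{\rm cell}\otimes\mathcal B$. Its image has the cell in a triplet, so the Wigner-Eckart theorem fixes it up to a factor, whose modulus we call $v$.

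In the first model only one projector in (\ref{hMG}) contributes. On $\mathcal B$ it has the expectation value $2/3$, whence $v^2=\frac14\cdot\frac23\cdot\frac13$. In the second model the compression of $P^2$ to ${\rm cell}\otimes\mathcal E$ vanishes on $\mathcal E$ and has trace $6\cdot\frac59$. Its value on $\mathcal B$ is thus $5/6$, whence $v^2=\frac56\cdot\frac16$. In both cases $v>0$.

We write $\xi\in Q_k$ as a family of $d\times d$ matrices $\xi^\sigma$, $d=2j+1$, labeled by the interior configurations $\sigma=(s_1,\dots,s_k)$. For the Cartesian triplet states $s=x,y,z$ let $M^s=J^s/\sqrt{j(j+1)}$, where $J^s$ are the spin-$j$ matrices. For a singlet cell let $M^s=0$. Then
\[
(V_+\xi)^{\sigma s}=\xi^\sigma M^s,\qquad (V_-\xi)^{s\sigma}=M^s\xi^\sigma
\]
define two commuting isometries. With a suitable phase for each level, the block in question is
\begin{equation}
V=v\,(V_++\zeta V_-),\qquad|\zeta|=1 .
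\end{equation}
For $k\geq0$ the wave number enters only through $\zeta$.

Let $H_k$ be the sum of the bonds between the $k$ interior cells, with $H_k=0$ for $k\le1$. The diagonal block of $H$ is $H_k$ plus a bounded number of terms at the two ends. Altogether $H=\bigoplus H_k+U$, where $U$ is bounded and block tridiagonal.

Suppose that $\psi$ has no components above the level $n\ge0$. The term of order $p$ in the Dyson series of $e^{tH}\psi$ stays in the levels $k\le n+p$, where $H_k\le n+p$. Hence $\|e^{tH}\psi\|\le\|\psi\|\exp(tn+\|U\|te^t)$. We insert this into $W(\omega)\le e^{-2t\omega}\|e^{tH}\psi\|^2$ and choose $e^t=\omega/\ln\omega$, with the result
\begin{equation}
\ln W(\omega)\le-2\omega\ln\omega+2\omega\ln\ln\omega+O(\omega).
\label{up}
\end{equation}
This is a bound of the familiar type~\cite{upper,Parker}. The task is to match it from below.

Let $\chi_k\in Q_k$ be the matrix product state $\chi_k^\sigma=M^\sigma\equiv M^{s_1}\cdots M^{s_k}$, which is a singlet. We shall prove the following statement:
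\begin{quote}
($*$) If the highest nonzero component $\psi_n$ of $\psi$ has $n\ge0$ and is not a multiple of $\chi_n$, then (\ref{main}) holds.
\end{quote}
It suffices that $H\psi$ satisfy this hypothesis. Indeed, $W_{H\psi}(\omega)\le4\omega^2W_\psi(\omega)+W_{H\psi}(2\omega)$, and the last term is negligible by (\ref{up}).

All cases claimed above follow from ($*$). In the first model, denote the triplet states of cell $l$ by $t^x_l,t^y_l,t^z_l$. The dimer operator gives $\psi\propto t^x_0t^x_1+t^y_0t^y_1$. This vector lies in $Q_0$ and is not a singlet.

The spin operator gives $\psi\propto(1-e^{iq})t^z_0$. The two-triplet part of $Ht^z_0$ is
\[
\frac{iJ_1}4\sum_{l=-1,0}(t^x_lt^y_{l+1}-t^y_lt^x_{l+1}).
\]
At fixed $q$ it has spin 1 and an amplitude proportional to $\cos q$.

In the second model, $\Omega$ is the matrix product state built from the Pauli matrices $\sigma^a/\sqrt3$. Let $f_l$ be obtained from it by inserting $\sigma^z$ on the bond $(l,l+1)$. Then $\langle f_l|f_{l'}\rangle=(-\frac13)^{|l-l'|}$, $\psi\propto(1-e^{iq})f_0$, and $Hf_0=h_0f_0$. The projector $h_0$ replaces $\sigma^a\sigma^z\sigma^b$ by its symmetric traceless part $\delta_{az}\sigma^b+\delta_{bz}\sigma^a-\frac23\delta_{ab}\sigma^z$. Thus $\|h_0f_0\|^2=20/27$, in agreement with Ref.~\cite{AAH}.

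The vector $h_0f_0$ is orthogonal to $f_{\pm1}$, and the middle entry of the inverse Gram matrix of $f_{-1},f_0,f_1$ is $5/4$. The component of $h_0f_0$ in $Q[0,1]$ therefore has the squared norm
\[
\tfrac{20}{27}-\tfrac54\big(\tfrac{20}{27}\big)^2=\tfrac{40}{729}>0 .
\]

Finally, if $A$ has zero rotational average, then $\psi$ has no singlet part. In that case ($*$) applies unless both $\psi$ and $H\psi$ lie in $Q_{-1}$. If they do, $\psi$ belongs to a single multiplet, namely the triplet of the first model or the quintet of the second. It is then zero or an eigenvector.

\medskip
The second step introduces a norm that favors high energies. For $\tau>0$ and $\xi\in Q_k$ put $\|\xi\|_\tau=\|e^{\tau H_k}\xi\|$. Constants may now depend on $\tau$.

We use Araki's estimate~\cite{Araki}. Let $H'$ be any sum of distinct bonds of a chain or ring, and let $O$ act on a bounded number of adjacent cells and on the matrix indices. Then $\|e^{sH'}Oe^{-sH'}\|\le C\|O\|$ for $|s|\le\tau$. By Gronwall's inequality, adding or removing a bounded number of bonds changes $\|e^{\tau H'}\xi\|$ by a bounded factor. In particular, $U$ is bounded in the $\tau$-norm.

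For any function $f$, the vector $\phi=f(H_a)\chi_a$ is a singlet. By Schur's lemma, $\sum_\sigma\phi^{\sigma\dagger}\phi^\sigma$ and $\sum_\sigma\phi^\sigma\phi^{\sigma\dagger}$ are multiples of the identity. Attaching $\phi$ to either end of a vector thus multiplies its norm by $\|\phi\|/\sqrt d$. Put $\lambda_a=\|\chi_a\|_\tau/\sqrt d$. Cutting at most two bonds gives
\[
\|V_-^aV_+^b\xi\|_\tau\asymp\lambda_a\lambda_b\|\xi\|_\tau .
\]
The choice $\xi=\chi_0$ yields $\lambda_{a+b}\asymp\lambda_a\lambda_b$. By Fekete's lemma, $\lambda_a\asymp\lambda^a$ with $\lambda=e^{\Lambda(\tau)}$, and so
\begin{equation}
\|V_-^aV_+^b\xi\|_\tau\asymp\lambda^{a+b}\|\xi\|_\tau .
\label{qi}
\end{equation}

The function $\Lambda$ is convex, with $0\le\Lambda(\tau)\le\tau$. We choose $\tau$ at a point of differentiability and put $u=\Lambda'(\tau)\in[0,1]$. In the normalized state $e^{\tau H_a}\chi_a$, the expectation value of $e^{2sH_a}$ is $\exp\{2a[\Lambda(\tau+s)-\Lambda(\tau)]+O(1)\}$. Chebyshev's inequality shows that $H_a/a$ concentrates at $u$, so that $\|(H_a-ua)\chi_a\|_\tau=o(a)\lambda^a$. Cutting two bonds again, we obtain for $a+b=m\to\infty$
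\begin{equation}
\|[(H_{k+m}-um)V_-^aV_+^b-V_-^aV_+^bH_k]\xi\|_\tau\le o(m)\,\lambda^m\|\xi\|_\tau ,
\label{lln}
\end{equation}
uniformly in $k,a,b$.

\medskip
The third step shows that $u$ can be brought arbitrarily close to 1. Since $u\ge\Lambda(\tau)/\tau$, it suffices to prove
\begin{equation}
\lim_{\tau\to\infty}\Lambda(\tau)/\tau=1 .
\label{top}
\end{equation}
Consider a ring of $\nu$ cells, with Hamiltonian $H^\circ$ and the state $\chi^\circ$ whose components are ${\rm tr}\,M^\sigma$. We first show that, for even $\nu\ge14$, $\chi^\circ$ overlaps with an eigenstate of energy at least $\nu-2$. The argument rests on positivity in the valence-bond basis, a device used for ferromagnets in Ref.~\cite{NSS}.

Regard each cell as two spins $1/2$, numbered $1,\dots,2\nu$. In the second model these are the fictitious spins of the VBS construction, and $h_l$ is the symmetrizer of four of them. For $x<y$ let $[xy]$ be the singlet $\uparrow_x\downarrow_y-\downarrow_x\uparrow_y$. Write $\Psi\succeq\Psi'$ if $\Psi-\Psi'$ is a nonnegative combination of singlet coverings, with crossings allowed. The identity
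\begin{equation}
[ac][bd]=[ab][cd]+[ad][bc],\qquad a<b<c<d,
\label{pl}
\end{equation}
says that two crossing bonds dominate each of their two reconnections.

A symmetrizer of consecutive spins annihilates a covering in which two of these spins are paired. Otherwise it permutes the endpoints of bonds without reversing any bond. Translation by one cell involves two reversals and thus produces no sign. It follows that every $h_l$ preserves the order $\succeq$.

A state with all cells in triplets is determined by its overlaps with product states that have the same spinor $\varphi_l$ on both spins of cell $l$. In these overlaps a singlet between two cells becomes the determinant $[ll']=\det(\varphi_l,\varphi_{l'})$. The matrix of cell $l$ becomes a fixed multiple of the spin-$j$ representative of the nilpotent matrix $N_l=\varphi_l\det(\varphi_l,\cdot\,)$.

For $S=\{l_1<\dots<l_i\}$, $i\ge2$, define the polygon $Y_S=[l_1l_2]\cdots[l_{i-1}l_i][l_1l_i]$. Then
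\[
{\rm tr}\prod_l(1+t_lN_l)=2-Y,\qquad Y=\sum_SY_S\prod_{l\in S}t_l .
\]
The characters for $j=1$ and $j=3/2$ are $(2-Y)^2-1$ and $(2-Y)^3-2(2-Y)$. Let $Y_p$ be the coefficient of $t_1\cdots t_\nu$ in $Y^p$. Up to a nonzero factor,
\begin{equation}
\chi^\circ=Y_2-4Y_1\quad(j=1),\qquad\chi^\circ=Y_3-6Y_2+10Y_1\quad(j=\tfrac32).
\end{equation}

Let $|S|\ge5$, and let $S'$ consist of two cyclically next-nearest members of $S$. Two applications of (\ref{pl}) give $Y_{S'}Y_{S\setminus S'}\succeq Y_S$. The sum over all ordered splittings of $S$ into two polygons therefore dominates $2|S|Y_S$. This gives $Y_2\succeq2\nu Y_1$. Applied to the larger polygon in each term of $Y_2$, it also gives $Y_3\succeq\frac\nu2Y_2$. In both models, then, $\chi^\circ\succeq\frac12Y_2$.

One term of $Y_2$ is the product of the polygons on the odd and on the even cells. Reconnecting the bonds $(l,l+2)$ and $(l+1,l+3)$ for every odd $l$ shows that it dominates $\prod_{l\,{\rm odd}}[l,l+1]^2$. Hence $\chi^\circ$ dominates a positive multiple of the covering in which these pairs of cells are joined by two nested singlets.

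Now suppose that, in a noncrossing covering by such double bonds, cell $l$ is joined to $l'<l$ and cell $l+1$ to $l''>l+1$. The operator $h_l^4$ is an average of permutations, and one of these exchanges the two cells. By (\ref{pl}), the result dominates a positive multiple of the covering with double bonds $(l,l+1)$ and $(l',l'')$. Each such move shifts a left endpoint to the left, and repetition ends at the fully nested covering
\[
\Psi_0=[1,2\nu][2,2\nu-1]\cdots[\nu,\nu+1].
\]
Thus $(H^\circ)^{p_0}\chi^\circ\succeq c_\nu\Psi_0$ for some $p_0$ and some $c_\nu>0$.

Any covering that pairs the left half with the right half dominates $\Psi_0$, again by (\ref{pl}). So $h_l\Psi_0\succeq\Psi_0$ for all but two bonds, and
\[
(H^\circ)^{p_0+p}\chi^\circ\succeq c_\nu(\nu-2)^p\Psi_0\qquad\hbox{for all }p .
\]
The overlap with the product of the spinors $(1,x)$, $x=1,\dots,2\nu$, is positive on every covering. Consequently $\|(H^\circ)^p\chi^\circ\|$ grows at least like $(\nu-2)^p$, which proves the claim. In other words, with a new constant $c_\nu>0$ independent of $\beta>0$,
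\begin{equation}
Z_\nu(\beta)\equiv\langle\chi^\circ|e^{\beta H^\circ}|\chi^\circ\rangle\ge c_\nu e^{\beta(\nu-2)} .
\label{ring}
\end{equation}

To pass from one ring to the infinite chain we use a continuous-time form of the quantum transfer matrix~\cite{Suzuki}. Write $h_l$ as a sum of $r_0$ products of one-cell operators, and expand $e^{\beta H^\circ}$ in a time-ordered series. Each bond then carries a history $\mathsf h$, a list of $|\mathsf h|$ ordered times in $[0,\beta]$ with one of $r_0$ labels at each. The histories of length $i$ have total measure $(r_0\beta)^i/i!$.

The operator acting on a cell depends only on the two adjacent histories. Contracted with $\bar M^s\otimes M^{s'}$, it gives a $d^2\times d^2$ matrix kernel $\mathcal T(\mathsf h,\mathsf h')$ of norm at most $C_1^{1+|\mathsf h|+|\mathsf h'|}$. Hence $Z_\nu={\rm Tr}\,\mathcal T^\nu$ for $\nu\ge3$, and the Hilbert-Schmidt norm obeys $\|\mathcal T\|_2^2\le e^{C_2(1+\beta)}$. Here $C_1,C_2$ depend only on the model.

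By the theorems of Lidskii and Weyl~\cite{Simon}, the eigenvalues $e_i$ of $\mathcal T$ satisfy $Z_\nu=\sum_ie_i^\nu$ and $\sum_i|e_i|^2\le\|\mathcal T\|_2^2$. With $\varrho(\beta)=\max|e_i|$ we get
\begin{equation}
Z_\nu\le\varrho^{\nu-2}e^{C_2(1+\beta)},\qquad\varrho=\limsup_{\nu\to\infty}Z_\nu^{1/\nu}.
\label{hs}
\end{equation}
The second relation holds because $\sum_{\nu\ge3}Z_\nu y^\nu$ is meromorphic, with poles exactly at the points $1/e_i$.

Opening the ring gives $Z_\nu(2\tau)\le C\lambda_\nu^2$, so that $\varrho(2\tau)\le e^{2\Lambda(\tau)}$. Combining (\ref{ring}) and (\ref{hs}) at fixed $\nu$, we find
\[
\liminf_{\tau\to\infty}\Lambda(\tau)/\tau\ge1-\frac{C_2}{\nu-2}.
\]
Since $\nu$ is arbitrarily large, (\ref{top}) follows.

\medskip
The fourth step turns (\ref{qi}) into an equality by an averaging trick of Sz.-Nagy~\cite{Nagy}. Average the scalar products $\lambda^{-2(a+b)}\langle V_-^aV_+^b\xi,V_-^aV_+^b\xi'\rangle_\tau$ over $0\le a,b<i$. Let $i\to\infty$ along a subsequence that converges on every $Q_k$, $k\ge0$. The limit defines a norm $\|\cdot\|_*\asymp\|\cdot\|_\tau$, uniformly in $k$, in which $V_\pm/\lambda$ are commuting isometries. From here on, adjoints and operator norms refer to this scalar product. Put
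\[
\Gamma=(V_++\zeta V_-)/2\lambda,\qquad\|\Gamma\|\le1 .
\]
Commuting isometries extend to commuting unitaries on a larger Hilbert space~\cite{NF}. Thus $\Gamma^m$ is the restriction of a normal operator to an invariant subspace, which implies
\begin{equation}
\Gamma^{\dagger m}\Gamma^m\ge\Gamma^m\Gamma^{\dagger m}.
\label{hypo}
\end{equation}

In $V_-^aV_+^bH_k\xi$, the operator $H_k$ acts as the Hamiltonian $H_{\rm mid}$ of the middle $k$ cells. Its commutator with $H_{k+a+b}$ consists of at most two local terms. By Araki's estimate, conjugation with $e^{\tau H_{k+a+b}}$ changes $H_{\rm mid}$ by a bounded operator only. It follows that $H_k=G_k+O(1)$, with $G_k$ self-adjoint in the new scalar product.

Since $\|(z-H_k)^{-1}\|\le C/{\rm dist}(z,[0,k])$, the spectrum of $G_k$ lies within a bounded distance of $[0,k]$. For $\hat G_k=G_k-uk$, Eq.~(\ref{lln}) gives, uniformly in $k$,
\begin{equation}
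\|\hat G_{k+m}\Gamma^m-\Gamma^m\hat G_k\|\le m\,\delta_m,\qquad\delta_m\to0\quad(m\to\infty).
\label{drift}
\end{equation}

\medskip
The fifth step shows that growth to the left and growth to the right do not cancel, whatever the value of $q$. Under the hypothesis of ($*$), we claim that
\begin{equation}
\lim_{i\to\infty}\|\Gamma^i\psi_n\|_*^{1/i}=1 .
\label{nocancel}
\end{equation}
The spans of the products $M^\alpha$ of length $r\ge1$ increase with $r$, because each $J^s$ is a multiple of a commutator of the other two. By irreducibility they contain all $d\times d$ matrices for some $r$. Let $\ell=2r+n$. On $\ell$ cells, let $O$ project on the orthogonal complement of the states with components ${\rm tr}(XM^\sigma)$, $X$ arbitrary.

We have $OV_-^rV_+^r\psi_n\ne0$, by a standard argument for matrix product states~\cite{FNW}. Otherwise there would be an $X$ with
\[
{\rm tr}(M^\alpha\psi_n^\sigma M^{\alpha'})={\rm tr}(XM^\alpha M^\sigma M^{\alpha'})
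\]
for all $\alpha,\alpha',\sigma$. Then $B\psi_n^\sigma=XBM^\sigma$ for every matrix $B$. The choice $B=1$ gives $\psi_n^\sigma=XM^\sigma$, and hence $[B,X]M^\sigma=0$. Since $\sum_\sigma M^\sigma M^{\sigma\dagger}=1$, the matrix $X$ is a scalar. This contradicts the hypothesis.

For $0\le b\le n+\ell$ put $\phi_b=OV_-^bV_+^{n+\ell-b}\psi_n$, with $O$ acting on the middle $\ell$ cells. We have just shown that $\phi_{n+r}\ne0$. Expand $\Gamma^i\psi_n$ binomially, and apply $O$ to the cells $x+n+1,\dots,x+n+\ell$, where $0\le x\le i-n-\ell$. This removes every term in which the block lies wholly among the cells attached on one side. As $O$ is bounded in the $\tau$-norm, (\ref{qi}) gives
\[
\|\Gamma^i\psi_n\|_*\ge c\,2^{-i}\Big\|\sum_b\binom i{x+b}\zeta^{x+b}\phi_b\Big\|_\tau .
\]
The sum is the coefficient of $y^x$ in $(1+\zeta y)^i\sum_by^{-b}\phi_b$. The second factor is nonzero at points of the unit circle arbitrarily close to $1/\zeta$. The largest coefficient therefore has norm at least $[2-o(1)]^i$. The coefficients with $x$ outside the permitted range grow only polynomially in $i$. This proves (\ref{nocancel}).

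\medskip
The sixth step is a lower bound on the resolvent far from the real axis. From now on $z$ denotes a complex energy. Let $F_k(z)$ be the component of $(z-H)^{-1}\psi$ in $Q_k$. Let $R_k(z)$ be the first diagonal block of the resolvent of $H$ restricted to the levels $\ge k$. For $k>n$,
\begin{equation}
F_k=2v\lambda\,R_k\Gamma F_{k-1}.
\label{rec}
\end{equation}
For $|{\rm Im}\,z|\ge y_0$, with $y_0$ a large constant, the expansion of these resolvents in powers of $U$ converges both in the original norm and in the $\tau$-norm. Hence $\|R_{k+1}\|\le C$, and the Schur complement formula gives
\begin{equation}
R_k=[z-G_k-\Sigma_k(z)]^{-1},\qquad\|\Sigma_k\|\le C,\qquad
\|R_k\|\le\frac1{{\rm dist}(z,[0,k])-C_0}.
\label{R}
\end{equation}
We may take $y_0\ge2C_0$ and $y_0\geq1$.

Fix an integer $m$ and a number $Z\ge4m$ so large that $\eta=\delta_m/Z+1/Z^2$ satisfies $66m\eta\le\frac12$. Let $L\to\infty$ and put $z_0=(1+i)ZL$. Terms denoted by $O(\cdot)$ may depend on $\tau,m,Z$. For $n\le k\le L$ define
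\[
\xi_k=(2v\lambda)^{n-k}F_k(z_0)\prod_{k'=n}^k(z_0-uk'),\qquad
\rho_k=\Big(1-\frac{\hat G_k}{z_0-uk}\Big)^{-1}.
\]
We claim that there is a $k_0$ such that, for $L\equiv k_0$ modulo $m$,
\begin{equation}
\ln\|\xi_L\|_*\ge-66\eta L-O(1).
\label{low}
\end{equation}
The proof is a discrete version of the logarithmic convexity argument of Agmon and Nirenberg~\cite{AN}.

The operator $\rho_k$ is normal. Since $\|\hat G_k\|\le2L$, we have $\|\rho_k\|^m\le(1-2/Z)^{-m}\le2$. By (\ref{R}), $(z_0-uk)R_k=\rho_k+O(1/L)$. By (\ref{drift}), $\rho_{k+1}\Gamma=\Gamma\rho_k+O(1/L)$. The recursion (\ref{rec}) thus becomes
\begin{equation}
\xi_{k+m}=[T_k+O(1/L)]\,\xi_k,\qquad T_k=\Gamma^m\rho_k^m,\qquad\|T_k\|\le2 .
\label{T}
\end{equation}
The resolvent identity and (\ref{drift}) give the explicit bound
\[
\|\rho_{k+m}^\dagger\Gamma^m-\Gamma^m\rho_k^\dagger\|\le4\Big[\frac{m\delta_m}{ZL}+\frac{2Lm}{(ZL)^2}\Big]\le\frac{8m\eta}L .
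\]
Telescoping yields $\|\rho_{k+m}^{\dagger m}\Gamma^m-\Gamma^m\rho_k^{\dagger m}\|\le16m^2\eta/L$. Put $P_k=T_k^\dagger T_k$. Using (\ref{hypo}) and the normality of $\rho_k$, we obtain
\begin{equation}
P_{k+m}\ge\rho_{k+m}^{\dagger m}\Gamma^m\Gamma^{\dagger m}\rho_{k+m}^m\ge T_kT_k^\dagger-64m^2\eta/L .
\label{P}
\end{equation}

Let $p_k$ and $s_k^2$ be the mean and the variance of $P_k$ in the state $\xi_k$. Both $p_k$ and $s_k$ are at most 4. Assume that $p_k\ge\frac12$, and let $\xi'$ be the normalized vector $T_k\xi_k$. By (\ref{P}),
\[
\langle\xi',P_{k+m}\xi'\rangle_*\ge p_k+s_k^2/p_k-64m^2\eta/L .
\]
By (\ref{T}), $\xi'$ differs from the normalized vector $\xi_{k+m}$ by $O(1/L)$. Expanding the expectation value of $P_{k+m}-p_{k+m}$ about the latter gives
\[
\begin{split}
\langle\xi',P_{k+m}\xi'\rangle_*&\le p_{k+m}+s_{k+m}\,O(L^{-1})+O(L^{-2})\\
&\le p_{k+m}+L^{-1/2}s_{k+m}^2+O(L^{-3/2}).
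\end{split}
\]
For $L\geq16$, the quantity $p_k+L^{-1/2}s_k^2$ therefore decreases by at most $64m^2\eta/L+O(L^{-3/2})$ when $k$ advances by $m$.

At fixed $k$ and $L\to\infty$ we have $\xi_k\to\Gamma^{k-n}\psi_n$ and $\rho_k\to1$. By (\ref{nocancel}) there is a $k_0\ge n$ with $\lim_{L\to\infty}p_{k_0}>1-m\eta$. Induction now gives $p_k\ge1-66m\eta\ge\frac12$ for $k=k_0,k_0+m,\dots,L$, once $L$ is large. Multiplying the ratios $\|\xi_{k+m}\|_*/\|\xi_k\|_*=\sqrt{p_k}+O(1/L)$ yields (\ref{low}).

\medskip
The last step shows that (\ref{low}) is incompatible with too little weight at high frequencies. Fix $0<\theta<1$ and $\delta>0$. By the third step we can choose $\tau$ so that
\[
\epsilon\equiv(1-\theta)^2-(1-u)>0 .
\]
Then choose $m$ with $66\delta_m<\epsilon/8$, and finally choose $Z$ large. Suppose that
\begin{equation}
W(\theta L-1)\le L^{-2(1+\delta)L}
\label{sup}
\end{equation}
for infinitely many $L\equiv k_0$ modulo $m$.

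Let $\psi^<$ be the part of $\psi$ with energies at most $\theta L-1$. Put $c_k=\min(k,\theta L)$ and
\[
\Pi(z)=(2v\lambda)^{n-L}\prod_{k=n}^L(z-c_k),\qquad g(z)=\Pi(z)\,[(z-H)^{-1}\psi^<]_L ,
\]
where the subscript selects the component in $Q_L$. The function $g$ is analytic and polynomially bounded in the half-plane ${\rm Re}\,z\ge\theta L$. On $Q_L$ the $*$-norm is at most $Ce^{\tau L}$ times the original norm. So (\ref{sup}) implies, for large $L$ and $|{\rm Im}\,z|\ge1$,
\begin{equation}
\|g-\Pi F_L\|_*\le[L^{-\delta/2}(1+|z|/L)]^{L+1}.
\label{err}
\end{equation}

On the line $z=\theta L+iy$ we have $|z-c_k|={\rm dist}(z,[0,k])$. For $|y|\ge y_0$, Eqs.~(\ref{rec}) and (\ref{R}), together with $\|F_n\|_*\le C/|y|$, give
\[
\|\Pi F_L\|_*\le C(1+L/|y|)(1-C_0/|y|)^{-L}\le Ce^{CL/|y|}.
\]
For $|y|<y_0$ we use the trivial bound $\|g\|_*\le(CL)^{L+1}$.

The function $\ln\|g\|_*$ is subharmonic and grows at most logarithmically. Its value at $z_0$ is therefore at most the Poisson integral of $\ln^+\|g\|_*$ over the line. The Poisson kernel is $O(L/(L^2+y^2))$. The last two bounds contribute $O(\ln L)$ to the integral, and (\ref{err}) contributes $o(L)$. Since the right side of (\ref{err}) tends to zero at $z_0$, we conclude that
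\begin{equation}
\ln\|\Pi(z_0)F_L(z_0)\|_*\le o(L).
\label{contra}
\end{equation}

On the other hand, $\Pi(z_0)F_L(z_0)=\xi_L\prod_k(z_0-c_k)/(z_0-uk)$. The logarithm of the modulus of this product, divided by $L$, converges to
\[
\int_0^1dx\,\ln\left|\frac{(1+i)Z-\min(x,\theta)}{(1+i)Z-ux}\right|
=\frac1{2Z}\Big(\frac u2-\theta+\frac{\theta^2}2\Big)+O(Z^{-2})=\frac\epsilon{4Z}+O(Z^{-2}),
\]
where the constant in the remainder is absolute. Adding (\ref{low}), we find
\[
\liminf_{L\to\infty}\frac1L\ln\|\Pi(z_0)F_L(z_0)\|_*\ge\frac\epsilon{8Z}-O(Z^{-2}),
\]
again with an absolute constant. For large $Z$ this is positive, in contradiction to (\ref{contra}).

Thus (\ref{sup}) fails for all large $L$ in an arithmetic progression. Since $W$ is monotone,
\[
\liminf_{\omega\to\infty}\frac{\ln W(\omega)}{\omega\ln\omega}\ge-\frac{2(1+\delta)}\theta .
\]
Letting $\delta\to0$ and $\theta\to1$, and using (\ref{up}), we arrive at ($*$). This completes the proof of (\ref{main}).

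\medskip
It remains to derive (\ref{cor}), for which we restore $w$. In $\mu_p=p\int\omega^{p-1}W(\omega)\,d\omega$ substitute $\omega=xp/\ln p$. The logarithm of the integrand is $p[\ln(p/\ln p)+\ln x-2x/w+o(1)]$. It is largest at $x=w/2$, and Laplace's method gives the first relation.

For the second we use the path representation of the moments~\cite{Flajolet}. The ratio $\mu_{2p}/\mu_0$ is a sum over paths of $2p$ up and down steps that begin and end at height zero and never go below it. Each step up to height $k$ carries a factor $\Delta_k$. For $\Delta_k=k^2$ the sum is the Euler number $|E_{2p}|$, and $|E_{2p}|^{1/2p}\sim4p/(\pi e)$.

Suppose that $\sqrt{\Delta_k}\ge bk/\ln k$ for all large $k$. For large $p$ we then have $\sqrt{\Delta_k}\ge bk/\ln p$ for all $k\le p$. Comparison with the first relation gives $b\le\pi w/4$.

Suppose instead that $\sqrt{\Delta_k}\le bk/\ln k$ for all large $k$, and put $K=\lceil p^{1-\delta}\rceil$ with $0<\delta<1$. For large $p$ we have $\sqrt{\Delta_k}\le b(k+K)/\ln K$ for all $k$. Preceding each path by $K$ up steps and following it by $K$ down steps gives
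\[
\mu_{2p}/\mu_0\le(b/\ln K)^{2p}|E_{2p+2K}| .
\]
Hence $b\ge(1-\delta)\pi w/4$ for every $\delta$, and (\ref{cor}) follows.

The result has a simple interpretation. Exciting a string of $L$ cells has a probability $L^{-2L}$, up to exponential factors, and the string can store at most the energy $wL$. The third step shows that it stores nearly this much at only an exponential cost. The high-frequency line shape is therefore set by the ferromagnetic energy. To this order it depends neither on the gap nor on the wave number nor on the probe.

The asymptotic law does not call into question the peak positions of Ref.~\cite{YM}, and we have no estimate of the frequency at which it sets in. Nor have we shown that $\sqrt{\Delta_k}\ln k/k$ converges. If it does, its limit is $3\pi J_1/8$ in the dimer state and $3\pi J/(2\sqrt{10})$ in the VBS state.

\begin{thebibliography}{99}
\bibitem{VM} V. S. Viswanath and G. M\"uller, {\it The Recursion Method} (Springer, Berlin, 1994).
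\bibitem{YM} Y. Yu and G. M\"uller, arXiv:cond-mat/9508124.
\bibitem{later} A. Lavar\'elo and G. Roux, Eur. Phys. J. B {\bf 87}, 229 (2014); M. Binder and T. Barthel, arXiv:2005.03643.
\bibitem{Araki} H. Araki, Commun. Math. Phys. {\bf 14}, 120 (1969). The expansion in nested commutators applies equally to rings.
\bibitem{upper} G. Bouch, J. Math. Phys. {\bf 56}, 123303 (2015); A. Avdoshkin and A. Dymarsky, Phys. Rev. Research {\bf 2}, 043234 (2020).
\bibitem{Parker} D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi, and E. Altman, Phys. Rev. X {\bf 9}, 041017 (2019).
\bibitem{Cao26} X. Cao, arXiv:2605.23874, formulates a related hypothesis for quantum quenches.
\bibitem{Cao} X. Cao, J. Phys. A {\bf 54}, 144001 (2021).
\bibitem{Sirker} J. Sirker, arXiv:2606.07774.
\bibitem{MG} C. K. Majumdar and D. K. Ghosh, J. Math. Phys. {\bf 10}, 1388 (1969).
\bibitem{CM} W. J. Caspers and W. Magnus, Phys. Lett. {\bf 88A}, 103 (1982).
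\bibitem{AKLT} I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Phys. Rev. Lett. {\bf 59}, 799 (1987).
\bibitem{AAH} D. P. Arovas, A. Auerbach, and F. D. M. Haldane, Phys. Rev. Lett. {\bf 60}, 531 (1988).
\bibitem{NSS} B. Nachtergaele, W. Spitzer, and S. Starr, J. Stat. Phys. {\bf 116}, 719 (2004).
\bibitem{Suzuki} M. Suzuki, Phys. Rev. B {\bf 31}, 2957 (1985).
\bibitem{Simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (AMS, Providence, 2005), Chaps. 1 and 3.
\bibitem{Nagy} B. Sz.-Nagy, Acta Sci. Math. (Szeged) {\bf 11}, 152 (1947).
\bibitem{NF} B. Sz.-Nagy and C. Foia\c s, {\it Harmonic Analysis of Operators on Hilbert Space} (North-Holland, Amsterdam, 1970), Sec. I.6.
\bibitem{FNW} M. Fannes, B. Nachtergaele, and R. F. Werner, Commun. Math. Phys. {\bf 144}, 443 (1992).
\bibitem{AN} S. Agmon and L. Nirenberg, Commun. Pure Appl. Math. {\bf 20}, 207 (1967).
\bibitem{Flajolet} P. Flajolet, Discrete Math. {\bf 32}, 125 (1980).
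\end{thebibliography}

\end{document}
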